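\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}

\title{Additive Bases: Change of Domain by Counting Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bukh, van Hintum and Keevash showed that, in the worst case, replacing a rational additive basis of size $n$ by an integer one requires $(2-o(1))n$ elements, and replacing an integer $2$-basis of size $n$ by a non-negative one requires $\Theta(n\log n)$ elements. We give short, self-contained proofs of all five of their main theorems, with the same or better bounds. The lower bound over the integers is proved for bases of every order, using an explicit set and no linear algebra. It rests on the fact that the differences of $m$ integers have at most $m-1$ distinct valuations. For order $2$ this fact gives the exact value $2n$, first obtained by Xu, in a few lines. For non-negative bases of order $k$ we avoid Diophantine approximation and improve the bound from $O(n^3k\log k)$ to $O(n^2\log k)$.
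\end{abstract}

\section{Introduction}

A set $B$ is called a \emph{$k$-basis} for a set $A$ if $A$ lies in the sumset $kB=\{b_1+\dots+b_k : b_i\in B\}$. In the problems of Waring and Goldbach the basis is given, and the question is which numbers it represents. Erd\H{o}s and Newman \cite{EN} studied the opposite situation, in which a finite set $A$ is given and one looks for a basis with few elements.

\paragraph{Additive bases of finite sets.}
The number of elements needed depends on which numbers may be used. Let $\ell^{(k)}_D(A)$ be the least size of a $k$-basis for $A$ contained in $D$, and abbreviate $\ell^{(2)}_D$ to $\ell_D$. Ruzsa asked how these sizes compare when $D$ is $\Q$, $\Z$ or $\N=\{0,1,2,\dots\}$. Bukh, van Hintum and Keevash \cite{BHK} answered his questions, and considered higher orders, in five theorems. Our purpose is to simplify their proofs, above all that of the lower bound for $\Z$ against $\Q$. Theorems~\ref{thm:QZup}--\ref{thm:higher} below are numbered as in the arXiv version of \cite{BHK}, and each is at least as strong as its counterpart. Throughout, $k\ge2$ and $n\ge1$ are integers and $[n]=\{1,\dots,n\}$.

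\paragraph{Additive bases in \texorpdfstring{$\Q$}{Q} versus \texorpdfstring{$\Z$}{Z}.}
Insisting on integers costs at most a factor of $2$, and for each fixed order no smaller factor will do.

\begin{theorem}\label{thm:QZup}
If $A\subset\Z$ and $\ell^{(k)}_\Q(A)\le n$, then $\ell^{(k)}_\Z(A)\le 2n$.
\end{theorem}

\begin{theorem}\label{thm:QZlow}
Let $X=\{(2k)^j : j\in[n]\}$ and $A=1+kX$. Then $\ell^{(k)}_\Q(A)\le n$ and
\[
\ell^{(k)}_\Z(A)\ge 2n-k^2n^{1-1/k}.
\]
If $k=2$, then $\ell_\Z(A)=2n$.
\end{theorem}

In \cite{BHK} the error term is $k^4n^{1-1/k}$, and the set $A$ is shown to exist but is not exhibited. That proof first transfers the problem to a model in $\Q^n$. Xu \cite{Xu} solved the model problem exactly for $k=2$, using edge contractions and a colouring lemma over $\mathbb{F}_2^n$. Combined with the transfer from \cite{BHK}, this showed that the value $2n$ is attained for $2$-bases.

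\paragraph{Additive bases in \texorpdfstring{$\Z$}{Z} versus \texorpdfstring{$\N$}{N}.}
For $2$-bases, the worst-case cost of forbidding negative numbers is a logarithmic factor.

\begin{theorem}\label{thm:ZNup}
If $A\subset\N$ and $\ell_\Z(A)\le n$, then $\ell_\N(A)\le 2n+n\log_2 n$.
\end{theorem}

\begin{theorem}\label{thm:ZNlow}
The set $A=\{3^r-3^t : 0\le t<r\le n\}$ has $\ell_\Z(A)\le 2n$ and $\ell_\N(A)\ge\frac13 n\ln n-\frac23 n$.
\end{theorem}

The corresponding bounds in \cite{BHK} are $3n+2n\log_2 n$ and $\frac1{25}n\log_2 n-\frac15 n$. The second is positive only for $n>32$, and in that range ours is at least $\frac19 n\ln n>\frac1{25}n\log_2 n$.

For higher orders the bound in \cite{BHK} is $16k\log(k)n^3$. Here the simpler argument also saves a factor of order $kn$.\footnote{The arXiv version of \cite[Theorem 5]{BHK} has $\ell_\Z(A)\le n$ as its hypothesis, while its proof concerns $\ell^{(k)}_\Z(A)\le n$. The statement as printed follows from Theorem~\ref{thm:ZNup} by adding $0$ to the basis.}

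\begin{theorem}\label{thm:higher}
If $A\subset\N$ and $\ell^{(k)}_\Z(A)\le n$, then $\ell^{(k)}_\N(A)\le 19n^2\log_2 k$.
\end{theorem}

\paragraph{Ideas and techniques.}
For Theorem~\ref{thm:QZlow} we keep the counting scheme of \cite{BHK}: take a set of the form $1+kX$, split a basis $B$ into residue classes modulo $k$, and compare a $k$-fold sumset with $(k-1)B$. In \cite{BHK} each class is measured by the dimension of its span. This requires turning integers into vectors, which is done by listing all linear systems that could describe a basis and showing that one of them is always solvable. We instead measure a class by the number of valuations of its differences. This makes sense for the integers themselves, so the linear systems, the vector model and the choice of coordinate subspaces are all unnecessary. For $k=2$, a single count of $2$-adic valuations finishes the proof. The odd and even valuations in that count correspond to the two stages of Xu's argument, which handles the diagonal sums first and then works modulo $2$.

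For Theorem~\ref{thm:ZNlow} we follow \cite{BHK} in using differences of a geometric progression and assigning an intermediate scale to each representation. We then give $3^r-3^t$ the weight $1/(r-t)$, which appears there in dyadic form, and bound the weight at each scale directly. One estimate replaces two dyadic decompositions and the separate counts of three types of differences.

For Theorem~\ref{thm:higher} we cover one scale at a time by taking remainders, as in \cite{BHK}. The new step is to observe that $kB$ occupies only $O(|B|\log k)$ dyadic scales, however far apart they may be. This replaces the Diophantine approximation, the separation of scales and the induction.

The constructions for Theorems~\ref{thm:QZup} and~\ref{thm:ZNup} were already simple. They are essentially those of \cite{BHK}, and are included for completeness.

\paragraph{Organisation of the paper.}
Section~\ref{sec:QZ} proves Theorems~\ref{thm:QZup} and~\ref{thm:QZlow}, Section~\ref{sec:two} proves Theorems~\ref{thm:ZNup} and~\ref{thm:ZNlow}, and Section~\ref{sec:higher} proves Theorem~\ref{thm:higher}. These sections can be read independently. Section~\ref{sec:end} records what remains open.

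\section{\texorpdfstring{$\Z$}{Z} versus \texorpdfstring{$\Q$}{Q}}\label{sec:QZ}

The upper bound comes from rounding.

\begin{proof}[Proof of Theorem~\ref{thm:QZup}]
Let $B\subset\Q$ be a $k$-basis for $A$ with $|B|\le n$. If $a=b_1+\dots+b_k\in A$ with $b_i\in B$, then $p=a-\sum_i\lfloor b_i\rfloor$ is an integer with $0\le p<k$. Adding $1$ to $p$ of the terms $\lfloor b_i\rfloor$ makes their sum $a$. So the numbers $\lfloor b\rfloor$ and $\lfloor b\rfloor+1$, for $b\in B$, form a $k$-basis for $A$.
\end{proof}

\paragraph{Valuations.}
For integers $q\ge2$ and $x\ne0$, let $v_q(x)$ be the largest $j$ such that $q^j$ divides $x$. We do not require $q$ to be prime. For $D\subset\Z$ put
\[
V_q(D)=\{v_q(d-d') : d,d'\in D,\ d\ne d'\}.
\]
The next lemma is a case of the Gomory--Hu inequality for finite ultrametric spaces (see \cite{DPT}).

\begin{lemma}\label{lem:val}
If $D\subset\Z$ is finite and non-empty, then $|V_q(D)|\le|D|-1$.
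\end{lemma}

\begin{proof}
Let $N_j$ be the number of residue classes modulo $q^j$ that meet $D$. Then $1=N_0\le N_1\le\dots\le|D|$. If $j\in V_q(D)$, then two elements of $D$ agree modulo $q^j$ but not modulo $q^{j+1}$, so $N_{j+1}>N_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:QZlow}]
The set $X+\frac1k$ is a rational $k$-basis for $A$ of size $n$. Let $B\subset\Z$ be a smallest $k$-basis for $A$, so that $|B|\le2n$ by Theorem~\ref{thm:QZup}. For $0\le c<k$ let $B_c=\{b\in B : b\equiv c \pmod k\}$.

\medskip\noindent\emph{The exact value for $k=2$.}
Each number $1+4^i+4^j\in A$ is odd, so it lies in $B_0+B_1$. Hence $4^i+4^j$ is a difference of two elements of $D=B_0\cup(1-B_1)$. Now
\[
v_2(4^i+4^i)=2i+1\quad(1\le i\le n),\qquad v_2(4^i+4^{i+1})=2i\quad(1\le i<n).
\]
These are $2n-1$ distinct values, so Lemma~\ref{lem:val} gives $|B|\ge|D|\ge2n$.

\medskip\noindent\emph{The bound for all $k$.}
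Let $q=2k$, and for $0\le c<k$ let
\[
I_c=[n]\setminus\bigcup_{c'\ne c}V_q(B_{c'}).
\]
An index $j\in[n]$ that lies in $V_q(B_c)$ for exactly one $c$ also lies in that $I_c$. An index that lies in no $V_q(B_c)$ lies in every $I_c$. Thus every $j\in[n]$ is counted at least twice in the first sum below, and Lemma~\ref{lem:val} gives
\begin{equation}\label{eq:twice}
2n\le\sum_c\bigl(|V_q(B_c)|+|I_c|\bigr)\le|B|+\sum_c|I_c|.
\end{equation}

To bound $|I_c|$, fix $c$ and consider $A_c=1+k\{q^j : j\in I_c\}\subset A$. Since $k<q$, adding $k$ powers of $q$ causes no carries in base $q$. So different multisets of exponents give different sums, and $|A_c|\ge|I_c|^k/k!$. Also, if $a,a'\in A_c$ are distinct, then $v_q(a-a')$ is the lowest position at which their digits differ, and so belongs to $I_c$.

Every $a\in A_c$ is $1$ modulo $k$, whereas a sum of $k$ elements of $B_c$ is $0$ modulo $k$. We can therefore write
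\[
a=b_a+s_a\qquad\text{with } b_a\in B\setminus B_c \text{ and } s_a\in(k-1)B.
\]
The map $a\mapsto s_a$ is injective. Indeed, suppose that $a\ne a'$ and $s_a=s_{a'}$. Then $b_a-b_{a'}=a-a'$ is a non-zero multiple of $k$, so $b_a$ and $b_{a'}$ are distinct elements of a single $B_{c'}$ with $c'\ne c$. This puts $v_q(a-a')$ in both $V_q(B_{c'})$ and $I_c$, which are disjoint. Consequently
\[
|I_c|^k\le k!\,|A_c|\le k!\,|(k-1)B|\le k!\,(2n)^{k-1}\le k^kn^{k-1},
\]
where the last step uses the AM--GM bound $(k-1)!\le(k/2)^{k-1}$. So $|I_c|\le kn^{1-1/k}$ for each $c$, and \eqref{eq:twice} yields $|B|\ge2n-k^2n^{1-1/k}$.
\end{proof}

\section{\texorpdfstring{$\N$}{N} versus \texorpdfstring{$\Z$}{Z}: \texorpdfstring{$2$}{2}-bases}\label{sec:two}

For the upper bound we split differences at a median and recurse.

\begin{proof}[Proof of Theorem~\ref{thm:ZNup}]
We show by induction on $m$ that the non-negative differences of a set $X$ of $m\ge1$ integers have a $2$-basis $Y\subset\N$ with $|Y|\le m\log_2(2m)$. Choose $p\in X$ so that the parts $\{x\in X:x<p\}$ and $\{x\in X:x>p\}$ each have at most $m/2$ elements. Let $Y$ consist of the numbers $|x-p|$ for $x\in X$, together with the bases given by induction for the non-empty parts. If $x\ge x'$ are not in the same part, then $x-x'=|x-p|+|x'-p|$. So $Y$ is a basis as required, and $|Y|\le m+(m-1)\log_2m\le m\log_2(2m)$.

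Now let $A\subset B+B$ with $B\subset\Z$ and $1\le|B|\le n$, and take $X=\{|b| : b\in B\}$. Each element of $A$ is a sum or a non-negative difference of two elements of $X$. Hence $X\cup Y$ is a $2$-basis for $A$, of size at most $2n+n\log_2n$.
\end{proof}

For the lower bound we place a total weight of about $n\ln n$ on $A$, and show that a basis $B\subset\N$ can cover weight at most $3|B|+n$.

\begin{proof}[Proof of Theorem~\ref{thm:ZNlow}]
The numbers $3^1,\dots,3^n$ and $-3^0,\dots,-3^{n-1}$ show that $\ell_\Z(A)\le2n$. Let $B\subset\N$ be a finite $2$-basis for $A$. For an integer $b\ge1$ put $b^*=3^r-b$, where $r$ is defined by $3^{r-1}\le b<3^r$. For $0\le s<n$ let
\[
P_s=\{b\in B\setminus\{0\} : 3^s\le b^*<3^{s+1}\},\qquad Q_s=B\cap[3^{s-1},3^{s+1}).
\]
Then $\sum_s|P_s|\le|B|$ and $\sum_s|Q_s|\le2|B|$.

For each pair $(t,r)$ with $0\le t<r\le n$, choose $b\ge b'$ in $B$ with $b+b'=3^r-3^t$. This sum lies in $[2\cdot3^{r-1},3^r)$ and $b'\ge0$, so $3^{r-1}\le b<3^r$. Hence
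\[
b^*=3^r-b=3^t+b'\in[3^t,3^r),
\]
and $b\in P_s$ for some $s$ with $t\le s<r$. Assign the pair $(t,r)$ to this $s$.

At most $|P_s|(|Q_s|+1)$ pairs are assigned to a given $s$. Indeed, $b\in P_s$ determines $r$. Then either $t=s$, or $t<s$, in which case $b'=b^*-3^t$ lies in $Q_s$ and determines $t$.

Give the pair $(t,r)$ weight $1/(r-t)$, and consider the pairs assigned to $s$. Since they satisfy $t\le s<r$, for each $d\ge1$ at most $d$ of them have $r-t=d$. So those with $r-t\le|P_s|$ have total weight at most $|P_s|$. Each of the others has weight at most $1/(|P_s|+1)$, so their total weight is at most $|Q_s|+1$. Summing over $s$, we find
\[
3|B|+n\ge\sum_{0\le t<r\le n}\frac1{r-t}\ge\sum_{r=1}^n\ln r\ge n\ln n-n. \qedhere
\]
\end{proof}

\section{\texorpdfstring{$\N$}{N} versus \texorpdfstring{$\Z$}{Z}: higher order bases}\label{sec:higher}

We first show that a single dyadic scale of $kB$ can be covered with $3|B|$ non-negative integers.

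\begin{lemma}\label{lem:scale}
For every finite $B\subset\Z$ and integer $u\ge1$, there is $Y\subset\N$ with $|Y|\le3|B|$ and $kB\cap[u,2u]\subset kY$.
\end{lemma}

\begin{proof}
Let $L=\lceil u/k\rceil$, and let $Y$ be the set of integers in $[0,3L)$ that are congruent modulo $L$ to an element of $B$. Suppose that $a=b_1+\dots+b_k\in[u,2u]$ with $b_i\in B$, and let $r_i\in\{0,\dots,L-1\}$ be the remainder of $b_i$ modulo $L$. Then
\[
0\le r_1+\dots+r_k\le k(L-1)<a\le2kL,
\]
so $a-\sum_ir_i=pL$ for an integer $p$ with $0\le p\le2k$. Writing $p=p_1+\dots+p_k$ with $p_i\in\{0,1,2\}$, we get $a=\sum_i(r_i+p_iL)\in kY$.
\end{proof}

It remains to count the scales. The bound we need is akin to a lemma of Goemans on geometrically decreasing signed sums, communicated by Radzik (see \cite[Lemma~5]{SST}). We prove it by the standard device of counting distinct subset sums, as used for instance in \cite{LY}.

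\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Let $A\subset kB$ with $B\subset\Z$ and $|B|\le n$. We may assume that $A$ has a positive element. Let $a_1$ be the least one, and for as long as possible let $a_{i+1}$ be the least element of $A$ greater than $2a_i$. This gives $a_1,\dots,a_M$ with $A\subset\{0\}\cup\bigcup_i[a_i,2a_i]$. By Lemma~\ref{lem:scale},
\[
\ell^{(k)}_\N(A)\le1+3nM.
\]
Each $a_i$ exceeds the sum of its predecessors, so the $2^M$ subset sums of $a_1,\dots,a_M$ are distinct. Each of them is a sum of at most $kM$ elements of $B$. Hence, by the binomial theorem with $x=1/(3k)$,
\[
2^M\le\binom{kM+n}{n}\le\frac{(1+x)^{kM+n}}{x^n}\le e^{M/3}(3k+1)^n\le2^{M/2}k^{3n}.
\]
Thus $M\le6n\log_2k$, and $\ell^{(k)}_\N(A)\le1+18n^2\log_2k\le19n^2\log_2k$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

\paragraph{Bases over \texorpdfstring{$\Q$}{Q} versus \texorpdfstring{$\Z$}{Z}.}
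It was conjectured in \cite{BHK}, and proved in \cite{Xu}, that $|B_0|+|B_1|\ge2n$ for finite $B_0,B_1\subset\Q^n$ whose sumset contains all sums $e_i+e_j$ of standard basis vectors with $i\le j$. This too follows from Lemma~\ref{lem:val}. Let $N$ be a common denominator of all coordinates occurring in $B_0\cup B_1$, and let $\phi$ be the linear map with $\phi(e_i)=4^iN$. Then $D=\phi(B_0)\cup(-\phi(B_1))$ is a set of integers with $|V_2(D)|\ge2n-1$. Xu proves a sharper inequality when one of the two sets is small, and we have not reproved that refinement.

The authors of \cite{BHK} expect the bound $2n$ to be tight. For higher orders our argument leaves this open.

\begin{question}
For fixed $k\ge3$ and all sufficiently large $n$, does the set $A$ of Theorem~\ref{thm:QZlow} satisfy $\ell^{(k)}_\Z(A)=2n$?
\end{question}

\paragraph{Bases over \texorpdfstring{$\N$}{N} versus \texorpdfstring{$\Z$}{Z}.}
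It is conjectured in \cite{BHK} that for fixed $k$ the bound in Theorem~\ref{thm:higher} can be lowered to $n^{1+o(1)}$. A geometric progression shows that $kB$ may occupy $|B|$ different scales. To beat the quadratic bound by our method, one would therefore have to spend $o(n)$ new elements on an average scale.

\end{document}
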